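\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.17in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}
\numberwithin{equation}{subsection}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\w}{\widetilde}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\aff}{\mathsf{aff}}
\newcommand{\euc}{\mathsf{euc}}
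\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Imm}{\mathsf{Imm}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Braid}{\mathsf{Braid}_3}
\newcommand{\Ebraid}{\w{\mathsf E}_2^+(\ZZ)}
\newcommand{\Mfr}{\mathcal M_1^{\fr}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title{Symmetries of framed tori, via lifts of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala, Francis and Howard showed that the framed diffeomorphisms of the standard torus form the group $\TT^2\rtimes\Braid$, up to homotopy, and they described the framed local diffeomorphisms as well.
We give a short proof that treats all framings at once.
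A framed structure on a local diffeomorphism amounts to a lift of its Jacobian to the universal cover of $\GL_2^+(\RR)$; a linear equation deforms every local diffeomorphism to an affine one; and one formula lists the lifts for affine maps.
We do not assume the Earle--Eells theorem, the computation of the mapping class group of the torus, or Milnor's description of the braid group.
For framings not homotopic to a translation-invariant one, the original statement is incorrect, and we prove a corrected statement.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This article gives a new proof of the main theorem of Ayala, Francis and Howard~\cite[Theorem~X]{AFH}.
We first list the results; the notation is explained below.

\begin{itemize}
\item[]
{\bf Theorem~\ref{A}(1).}
Framed tori are classified by an integer $n\geq 0$, the greatest common divisor of the two winding numbers of the framing.
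\smallskip

\item[]
{\bf Theorem~\ref{A}(2), for $n=0$.}
The framed diffeomorphisms and the framed local diffeomorphisms are, respectively,
\[
\TT^2\rtimes\Braid
\qquad\text{and}\qquad
\TT^2\rtimes\Ebraid~.
\]

\item[]
{\bf Theorem~\ref{A}(2), for $n>0$.}
They are, respectively,
\[
(\TT\times\sC_n)\rtimes\ZZ
\qquad\text{and}\qquad
(\TT\times\sC_n)\rtimes(\ZZ\rtimes\NN^\times)~.
\]
This case corrects the statement in~\cite{AFH} (see Warning~\ref{warn}).
\smallskip

\item[]
{\bf Corollary~\ref{B}.}
The group $\TT^2\rtimes\Braid$ acts on secondary Hochschild homology.
\end{itemize}

We now state these results precisely, and then compare the proof with earlier work.

\begin{conventions*}
\leavevmode
\begin{itemize}
\item
We write $\TT=\RR/\ZZ$, and $\sC_n\subset\TT$ for the subgroup of order $n$.
The multiplicative monoid of positive integers is $\NN^\times$.
Maps between manifolds are smooth, and spaces of them have the $C^\infty$-topology.
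A covering map may have empty fibers over some components of its base.

\item
An \bit{equivalence} of topological monoids is a zigzag of continuous homomorphisms that are weak homotopy equivalences.
It presents an equivalence of monoid objects in the $\infty$-category of spaces, which are the continuous monoids of~\cite{AFH}.

\item
We write $G=\GL_2^+(\RR)$, and $\w G$ for its universal covering group.
Rotation through the angle $2\pi t$ is $\rho(t)\in G$, and $\w\rho\colon\RR\to\w G$ is the homomorphism lifting $\rho$.
By Gram--Schmidt, $\w G$ is diffeomorphic to $\RR^4$, and the kernel of $\w G\to G$ is the central subgroup $\w\rho(\ZZ)\cong\ZZ$.
This identifies $\pi_1G$ with $\ZZ$.

\item
Statements and numbers quoted from~\cite{AFH} are those of the arXiv version.
\end{itemize}
\end{conventions*}

\subsection{Symmetries of framed tori}

Let $\Imm(\TT^2)$ be the monoid of local diffeomorphisms $\TT^2\to\TT^2$, and $\Diff(\TT^2)$ its group of units.
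The tangent spaces of $\TT^2$ are identified with $\RR^2$ by translation, so the space of \bit{framings} is
\[
\Fr(\TT^2)~=~\Map\bigl(\TT^2,\GL_2(\RR)\bigr)~.
\]
The translation-invariant framings are the constant maps.
The monoid $\Imm(\TT^2)$ acts on the right by pullback:
\[
(f^\ast\varphi)(q)~=~\varphi(f(q))\,D_qf~.
\]
The \bit{moduli space of framed tori} $\Mfr$ is the homotopy quotient of $\Fr(\TT^2)$ by $\Diff(\TT^2)$.

The monoid $\Imm^{\fr}(\TT^2,\varphi)$ of \bit{framed local diffeomorphisms} is the homotopy stabilizer of $\varphi$, that is, the homotopy fiber of $f\mapsto f^\ast\varphi$ over $\varphi$.
Concretely, a point is a pair $(f,\gamma)$, where $\gamma$ is a Moore path from $\varphi$ to $f^\ast\varphi$, and
\[
(f,\gamma)\,(f',\gamma')~=~\bigl(f\circ f'~,~\gamma'\text{ followed by }(f')^\ast\gamma\bigr)~.
\]
The pairs in which $f$ is a diffeomorphism form the grouplike submonoid $\Diff^{\fr}(\TT^2,\varphi)$ of \bit{framed diffeomorphisms}, which is the usual model for the loop group $\Omega_\varphi\Mfr$.

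The \bit{winding vector} $v(\varphi)\in\ZZ^2$ is the homomorphism $\ZZ^2=\pi_1\TT^2\to\pi_1G=\ZZ$ induced by $q\mapsto\varphi(q)\varphi(0)^{-1}$, regarded as a vector by means of the dot product.

Two kinds of monoid appear in the answer.
For the first, let $\Ebraid\subset\w G$ be the preimage of the monoid of integer matrices with positive determinant.
It acts on $\TT^2$ through these matrices.
The braid group acts on $\TT^2$ through the homomorphism
\[
\Phi\colon
\Braid=\langle\tau_1,\tau_2\mid\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2\rangle
\longrightarrow\SL_2(\ZZ)~,
\qquad
\tau_1\mapsto\mat{1}{1}{0}{1}~,\quad
\tau_2\mapsto\mat{1}{0}{-1}{1}~.
\]
For the second, let $v\in\ZZ^2$ be nonzero.
Let $\Aff_v$ be the monoid of orientation-preserving affine local diffeomorphisms that preserve the character $\TT^2\to\TT$, $q\mapsto v\cdot q$:
\[
\Aff_v~:=~\bigl\{\,q\mapsto Aq+p~\bigm|~\det A>0~,~A^Tv=v~,~v\cdot p=0\in\TT\,\bigr\}~.
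\]
Put $n=\gcd(v)$.
In integral coordinates for which $v=(0,n)$, these are the maps
\[
(x,y)\longmapsto(ax+by+p_1~,~y+p_2)~,
\qquad
a\in\NN^\times,\quad b\in\ZZ,\quad(p_1,p_2)\in\TT\times\sC_n~.
\]
So this monoid and its group of units are
\[
\Aff_v~\cong~(\TT\times\sC_n)\rtimes(\ZZ\rtimes\NN^\times)
\qquad\text{and}\qquad
\Aff_v^\times~\cong~(\TT\times\sC_n)\rtimes\ZZ~.
\]

\begin{mainthm}\label{A}
\leavevmode
\begin{enumerate}
\item
The winding vector and the sign of the determinant identify the map $\pi_0\Fr(\TT^2)\to\pi_0\Mfr$ with
\[
\ZZ^2\times\{\pm1\}\longrightarrow\ZZ_{\geq0}~,
\qquad
(v,\sigma)\longmapsto\gcd(v)~.
\]
The framings sent to $0$ are exactly those homotopic to a translation-invariant framing.

\item
Let $\varphi$ be a framing, with winding vector $v$.
\begin{enumerate}
\item
There is a canonical equivalence of groups over $\Diff(\TT^2)$:
\[
\Diff^{\fr}(\TT^2,\varphi)~\simeq~
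\begin{cases}
\TT^2\rtimes\Braid&\text{if }v=0~,\\
\Aff_v^\times&\text{if }v\neq0~.
\end{cases}
\]
\item
There is a canonical equivalence of monoids over $\Imm(\TT^2)$:
\[
\Imm^{\fr}(\TT^2,\varphi)~\simeq~
\begin{cases}
\TT^2\rtimes\Ebraid&\text{if }v=0~,\\
\Aff_v&\text{if }v\neq0~.
\end{cases}
\]
\end{enumerate}
\end{enumerate}
\end{mainthm}

\begin{cor}\label{mcg}
Let $n=\gcd(v(\varphi))$.
The framed mapping class group $\pi_0\Diff^{\fr}(\TT^2,\varphi)$ is $\Braid$ if $n=0$, and is $\sC_n\times\ZZ$ if $n>0$.
\end{cor}

\begin{warning}\label{warn}
Part~(1), and part~(2) for $v=0$, are as stated in~\cite[Theorem~X]{AFH}.
For $v\neq0$, the answers stated there are
\[
(\TT^2\rtimes\ZZ)\times\ZZ
\qquad\text{and}\qquad
\bigl(\TT^2\rtimes(\ZZ\rtimes\NN^\times)\bigr)\times\ZZ~.
\]
These two formulas are false: they have fundamental group $\ZZ^2$ at the identity, whereas the correct group is $\ZZ$.
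The reason is that translating such a framing rotates it.
In~\S\ref{sec.compare} we check this directly and locate the error.
The applications to Hochschild homology in~\cite{AFH} use only the standard framing, so the correction does not affect them.
\end{warning}

\subsection{Symmetries of secondary Hochschild homology}

Let $\mathcal V$ be a presentable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable.
A \bit{2-algebra} is an object $R$ of $\mathsf{Alg}(\mathsf{Alg}(\mathcal V))$.
Its Hochschild homology is again an associative algebra, and its \bit{secondary Hochschild homology} is $\HH^{(2)}(R):=\HH(\HH(R))$.

\begin{maincor}[{\cite[Theorem~Y.1]{AFH}}]\label{B}
The group $\TT^2\rtimes\Braid$ acts on $\HH^{(2)}(R)$, naturally in the 2-algebra $R$.
\end{maincor}

We recall in~\S\ref{sec.HH} how Ayala, Francis and Howard deduce this from Theorem~\ref{A}(2a).
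We do not revisit their other applications, such as the cyclotomic structure of~\cite[Theorem~Y.2]{AFH}.

\subsection{Remarks on earlier work}

The proof in~\cite{AFH} is the only earlier one that we know.
It quotes three results: the theorem of Earle--Eells~\cite{EE} on the identity component of $\Diff(\TT^2)$, the computation of the mapping class group of the torus, and Milnor's identification of $\Braid$ with the preimage of $\SL_2(\ZZ)$ in $\w G$~\cite[\S10]{Mil}.
It combines the first two by isotopy extension, passes from $\Diff$ to $\Imm$ by classifying finite covers, and then computes a series of homotopy quotients and homotopy pullbacks.

Here, one explicit deformation retraction of $\Imm(\TT^2)$ (Proposition~\ref{retract}) replaces all of the surface topology, and one formula, namely~\eqref{formula}, replaces the homotopy quotients and pullbacks.
The homomorphisms involved are strict, so no coherence has to be checked.
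Milnor's result is proved in half a page in Appendix~\ref{app}.
Apart from basic homotopy theory and the elementary geometry of surfaces, the only input is the solvability of Poisson's equation, a linear fact that holds on every closed manifold.

The ingredients have the following origins.
\begin{itemize}
\item
The idea of comparing diffeomorphisms with a convex space of geometric structures, by solving an elliptic equation, is that of Earle--Eells~\cite{EE}, who use the Beltrami equation.
The topological approach to their theorem is due to Gramain~\cite{Gr} (see also~\cite[Appendix~B]{Ha}).
Andrews--Carapetis~\cite{AC} deform diffeomorphisms of flat tori to affine ones by a quasilinear heat flow.

\item
The retraction used here is a smooth counterpart of the method of Floater--Gotsman~\cite{FG}, which deforms Tutte embeddings of graphs by interpolating their edge weights.
For graphs on the torus, see Gortler--Gotsman--Thurston~\cite{GGT} and Luo--Wu--Zhu~\cite{LWZ}.
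Lemma~\ref{zeros} is the classical fact that a nonzero holomorphic differential in genus one has no zeros.
More general invertibility results for harmonic maps are in~\cite{AN} and~\cite[Proposition~7.1]{JZ}.

\item
Recording a framed map by a lift of its derivative is the device behind Seidel's graded symplectic automorphisms~\cite{Se}.
For surfaces of genus one with boundary, the greatest common divisor appears in Kawazumi's classification of framings~\cite{Ka}.

\item
The positivity argument in Appendix~\ref{app} is the familiar proof that $\mathsf{PSL}_2(\ZZ)$ is a free product (compare~\cite{Al}).
\end{itemize}

\section{Symmetries of framed tori}

\subsection{Local diffeomorphisms of tori}

Let $g$ be a Riemannian metric on $\TT^2$, with Hodge star $\ast_g$.
We use the standard solution of Poisson's equation (see~\cite[Chapter~5]{Ta}):
\begin{quote}
For each $k\geq0$, the operator $u\mapsto d{\ast_g}du$ is an isomorphism of Banach spaces from the Sobolev space $H^{k+2}(\TT^2)/\RR$ onto the space of 2-forms of class $H^k$ with integral zero.
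\end{quote}
These two spaces do not depend on $g$, the operator is norm-continuous in $g$, and inversion of operators is continuous.
With the Sobolev embedding theorem, this gives the following.

\begin{observation}\label{poisson}
For each smooth 2-form $\omega$ with integral zero, there is a unique smooth function $u$ with $d{\ast_g}du=\omega$ and $u(0)=0$.
It depends continuously on $(g,\omega)$.
\end{observation}

A 1-form $\eta$ is \bit{harmonic} for $g$ if $d\eta=0$ and $d{\ast_g}\eta=0$.

\begin{lemma}\label{zeros}
A harmonic 1-form on $(\TT^2,g)$ that vanishes at one point vanishes everywhere.
\end{lemma}

\begin{proof}
Let $K$ be the curvature of $g$.
By Gauss--Bonnet, we can solve $d{\ast_g}du=K\,\mathsf{vol}_g$, that is, $\Delta_gu=K$.
The metric $e^{2u}g$ has curvature $e^{-2u}(K-\Delta_gu)=0$, and it has the same Hodge star on 1-forms as $g$.
So we may assume that $g$ is flat.
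In local Euclidean coordinates, $\eta=a\,dx+b\,dy$ is harmonic exactly when $a-ib$ is holomorphic, and $|\eta|=|a-ib|$.
By the maximum modulus principle, the nonempty closed set on which $|\eta|$ is largest is also open.
Hence $|\eta|$ is constant.
\end{proof}

Every smooth map $f\colon\TT^2\to\TT^2$ can be written uniquely as
\begin{equation}\label{decomp}
f(q)~=~Aq+p+u(q)~,
\end{equation}
where $A$ is an integer matrix, $p\in\TT^2$, and $u\colon\TT^2\to\RR^2$ satisfies $u(0)=0$.
The matrix $A$ is the map induced on $\pi_1$, so it is locally constant in $f$.
If $f$ is a local diffeomorphism, then it is a finite covering, so $\det A\neq0$ and $f$ has $|\det A|$ sheets.
In particular, $\Diff(\TT^2)$ is the union of the components of $\Imm(\TT^2)$ on which $\det A=\pm1$.
Let $\Aff\subset\Imm(\TT^2)$ be the submonoid of \bit{affine} maps, those with $u=0$.

\begin{prop}\label{retract}
The submonoid $\Aff$ is a strong deformation retract of $\Imm(\TT^2)$.
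\end{prop}

\begin{proof}
Let $f\in\Imm(\TT^2)$, with $A$ and $p$ as in~\eqref{decomp}, and let $g$ be any metric.
There is a unique map
\[
f_g(q)~=~Aq+p+u_g(q)~,\qquad u_g(0)=0~,
\]
for which both components of the $\RR^2$-valued 1-form $df_g=A\,dq+du_g$ are harmonic for $g$.
Indeed, the condition is $d{\ast_g}du_g=-d{\ast_g}(A\,dq)$, and the right side has integral zero by Stokes' theorem.
So Observation~\ref{poisson} applies, and it also shows that $f_g$ is continuous in $(f,g)$.

Let $\lambda\in\RR^2$ be nonzero.
The harmonic form $\lambda\cdot df_g$ has periods $A^T\lambda\neq0$, so it vanishes nowhere, by Lemma~\ref{zeros}.
Thus the rows of $D_qf_g$ are linearly independent at every $q$, and $f_g\in\Imm(\TT^2)$.

Now let $g_{\euc}$ be the Euclidean metric, and consider the homotopy
\[
(f,t)\longmapsto f_{g(t)}~,
\qquad
g(t)~:=~(1-t)\,f^\ast g_{\euc}+t\,g_{\euc}~,
\qquad 0\leq t\leq 1~.
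\]
Since $f$ is a local isometry from $g(0)$ to $g_{\euc}$, the components of $df=f^\ast dq$ are harmonic for $g(0)$.
Hence $f_{g(0)}=f$.
If $t=1$, or if $f$ is affine, then $g(t)$ has constant coefficients, and hence $f_{g(t)}(q)=Aq+p$.
\end{proof}

\subsection{Winding of framings}

Regard $\Fr(\TT^2)$ as a topological group under pointwise multiplication.

\begin{observation}\label{cover}
The homomorphism
\[
\pi\colon\Map(\TT^2,\w G)\longrightarrow\Fr(\TT^2)
\]
is a local homeomorphism near the identity, and its kernel is the group $\w\rho(\ZZ)$ of constant maps.
It is therefore a covering map onto an open subgroup.
Its domain is contractible, because $\w G\cong\RR^4$.
So its image is the path-component of the identity.
\end{observation}

For $v\in\ZZ^2$ and $B\in\GL_2(\RR)$, consider the framing
\[
\varphi_{v,B}(q)~:=~\rho(v\cdot q)\,B~,
\]
whose winding vector is $v$.
An affine map $f(q)=Aq+p$ acts on these framings by
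\begin{equation}\label{action}
f^\ast\varphi_{v,B}~=~\varphi_{A^Tv\,,\;\rho(v\cdot p)BA}~.
\end{equation}

\begin{lemma}\label{classes}
The winding vector and the sign of the determinant give a bijection $\pi_0\Fr(\TT^2)\cong\ZZ^2\times\{\pm1\}$.
\end{lemma}

\begin{proof}
Both are homotopy invariants, and the framings $\varphi_{v,B}$ realize all values.
Given $\varphi$, put $v=v(\varphi)$ and $B=\varphi(0)$.
The map $\varphi\,\varphi_{v,B}^{-1}\colon\TT^2\to G$ is trivial on $\pi_1$, so it lifts to $\w G$.
By Observation~\ref{cover}, $\varphi$ is homotopic to $\varphi_{v,B}$.
The homotopy class of $\varphi_{v,B}$ depends only on $v$ and the sign of $\det B$.
\end{proof}

\subsection{Lifts of Jacobians}

Fix a framing $\varphi$.
The \bit{Jacobian} of $f\in\Imm(\TT^2)$ with respect to $\varphi$ is the map
\[
J_f:=(f^\ast\varphi)\,\varphi^{-1}\colon\TT^2\longrightarrow\GL_2(\RR)~,
\qquad
J_f(q)=\varphi(f(q))\,D_qf\,\varphi(q)^{-1}~.
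\]
The chain rule reads $J_{f\circ f'}=(J_f\circ f')\,J_{f'}$.

\begin{definition}
The topological monoid $\Lift(\varphi)$ consists of the pairs $(f,\w J)$, where $f\in\Imm(\TT^2)$ and $\w J\colon\TT^2\to\w G$ is a lift of $J_f$.
Its product is
\[
(f,\w J)\,(f',\w J')~:=~\bigl(f\circ f'~,~(\w J\circ f')\,\w J'\bigr)~.
\]
The pairs in which $f$ is affine form the submonoid $\Lift^{\aff}(\varphi)$.
\end{definition}

The projection $\Lift(\varphi)\to\Imm(\TT^2)$ is the pullback of $\pi$ along $f\mapsto J_f$.
So it is a covering map, and each nonempty fiber is a torsor for $\w\rho(\ZZ)$.

\begin{lemma}\label{model}
There are canonical homomorphisms over $\Imm(\TT^2)$, each a weak homotopy equivalence:
\[
\Imm^{\fr}(\TT^2,\varphi)
\xrightarrow{~\simeq~}
\Lift(\varphi)
\xleftarrow{~\simeq~}
\Lift^{\aff}(\varphi)~.
\]
\end{lemma}

\begin{proof}
The right map is the inclusion.
It is an equivalence because the deformation retraction of Proposition~\ref{retract} lifts to any covering space.

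Given $(f,\gamma)\in\Imm^{\fr}(\TT^2,\varphi)$, the path $\kappa_t=\gamma_t\,\varphi^{-1}$ runs from $1$ to $J_f$ in $\Fr(\TT^2)$.
Let $\w\kappa_t$ be its lift starting at $1$, and let $\w J$ be the endpoint of this lift.
The left map is $(f,\gamma)\mapsto(f,\w J)$.
The path belonging to a product $(f,\gamma)(f',\gamma')$ is $\kappa'_t$ followed by $(\kappa_t\circ f')J_{f'}$.
Its lift is $\w\kappa'_t$ followed by $(\w\kappa_t\circ f')\w J'$, which ends at $(\w J\circ f')\w J'$.
So the left map is a homomorphism.

Let $\mathcal P$ be the space of Moore paths in $\Fr(\TT^2)$ starting at $1$.
Taking the endpoint of the lift is a map $\mathcal P\to\Map(\TT^2,\w G)$ between fibrations over $\Fr(\TT^2)$.
It is a weak equivalence, since both spaces are contractible.
So its pullback along $f\mapsto J_f$ is a weak equivalence, and this pullback is the left map.
\end{proof}

\begin{observation}\label{gauge}
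The framing can be changed in two ways.
\begin{enumerate}
\item
Suppose $\varphi'$ is homotopic to $\varphi$.
By Observation~\ref{cover}, $\varphi'\varphi^{-1}$ has a lift $h\colon\TT^2\to\w G$.
Then
\[
\Lift(\varphi)\longrightarrow\Lift(\varphi')~,
\qquad
(f,\w J)\longmapsto\bigl(f~,~(h\circ f)\,\w J\,h^{-1}\bigr)~,
\]
is an isomorphism of topological monoids over $\Imm(\TT^2)$.
It is independent of $h$, since any two lifts differ by a central constant.

\item
Left multiplication by $\varepsilon=\mat{1}{0}{0}{-1}$ is a homeomorphism of $\Fr(\TT^2)$ that commutes with pullback.
So $\Imm^{\fr}(\TT^2,\varphi)\cong\Imm^{\fr}(\TT^2,\varepsilon\varphi)$ over $\Imm(\TT^2)$.
This operation negates both the determinant and the winding vector.
\end{enumerate}
\end{observation}

\subsection{Proof of Theorem~\ref{A} and Corollary~\ref{mcg}}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
The set $\pi_0\Mfr$ is the set of orbits of $\Diff(\TT^2)$ on $\pi_0\Fr(\TT^2)$, and Lemma~\ref{classes} identifies the latter set with $\ZZ^2\times\{\pm1\}$.
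By Proposition~\ref{retract}, every diffeomorphism is isotopic to an affine one.
So, by~\eqref{action}, the orbits are those of the action
\[
(v,\sigma)\longmapsto(A^Tv~,~\sigma\det A)~,\qquad A\in\GL_2(\ZZ)~.
\]
This action preserves $n=\gcd(v)$.
The Euclidean algorithm carries $v$ to $(0,n)$, and the matrix $\mat{-1}{0}{0}{1}$ fixes $(0,n)$ while changing $\sigma$.
Hence $n$ is a complete invariant of the orbit.
Finally, by Lemma~\ref{classes}, a framing is homotopic to a constant one exactly when $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
Note that $\Aff_{-v}=\Aff_v$.
So, by Observation~\ref{gauge} and Lemma~\ref{classes}, we may assume that $\varphi(q)=\rho(v\cdot q)$; this reduction involves no choices.
By Lemma~\ref{model}, it remains to compute $\Lift^{\aff}(\varphi)$.

The Jacobian of $f(q)=Aq+p$ is
\[
J_f(q)~=~\rho(v\cdot p+A^Tv\cdot q)\;A\;\rho(-v\cdot q)~.
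\]
It takes values in $G$ exactly when $\det A>0$.
In that case, moving the middle factor to $1$ in $G$ shows that its winding vector is $A^Tv-v$.
So $J_f$ lifts to $\w G$ exactly when $A$ belongs to the group
\[
G_v~:=~\{A\in G\mid A^Tv=v\}~.
\]
Suppose that it does.
A lift $\w A\in\w G$ of $A$ and a lift $\theta\in\RR$ of $v\cdot p\in\TT$ determine a lift of $J_f$:
\begin{equation}\label{formula}
\w J(q)~=~\w\rho(\theta+s)\;\w A\;\w\rho(-s)~,
\qquad\text{where $s\in\RR$ is any lift of $v\cdot q\in\TT$}~.
\end{equation}
This does not depend on $s$, because $\w\rho(\ZZ)$ is central.
Adding $k\in\ZZ$ to $\theta$ multiplies $\w J$ by $\w\rho(k)$, and so does multiplying $\w A$ by $\w\rho(k)$.
Therefore, if we fix one of $\theta$ and $\w A$ and let the other vary, we obtain every lift of $J_f$ exactly once.

If $(f',\w J')$ arises in the same way from $(p',\theta',\w A')$, then $\theta'+s$ is a lift of $v\cdot f'(q)$, and so
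\[
\w J(f'(q))\,\w J'(q)~=~\w\rho(\theta+\theta'+s)\;\w A\,\w A'\;\w\rho(-s)~.
\]
Thus the product in $\Lift^{\aff}(\varphi)$ is given by
\begin{equation}\label{product}
(p,\theta,\w A)\,(p',\theta',\w A')~=~(p+Ap'~,~\theta+\theta'~,~\w A\,\w A')~.
\end{equation}

\emph{Suppose $v=0$.}
Then $G_v=G$, and we fix $\theta=0$.
By~\eqref{product},
\[
\Lift^{\aff}(\varphi)~\cong~\TT^2\rtimes\Ebraid~.
\]

\emph{Suppose $v\neq0$.}
Then $G_v$ is conjugate to the group of real matrices $\mat{a}{b}{0}{1}$ with $a>0$, so it is contractible.
Its inclusion in $G$ therefore lifts uniquely to a continuous homomorphism $G_v\to\w G$, and we fix $\w A$ to be the image of $A$.
This identifies $\Lift^{\aff}(\varphi)$, as a covering space of $\Aff$, with
\[
\bigl\{\,(p,\theta,A)\in\TT^2\times\RR\times G_v~\bigm|~A\text{ is integral and }\theta\equiv v\cdot p\bmod\ZZ\,\bigr\}~.
\]
By~\eqref{product}, the locus $\theta=0$ is a submonoid, which projects isomorphically onto $\Aff_v$.
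Choose $w\in\RR^2$ with $v\cdot w=1$.
Then
\[
(p,\theta,A)\longmapsto\bigl(p-t\theta w~,~(1-t)\theta~,~A\bigr)~,\qquad0\leq t\leq1~,
\]
is a deformation retraction onto this locus.
So the homomorphism $\Aff_v\to\Lift^{\aff}(\varphi)$ is an equivalence.

This proves~(2b).
All of the equivalences above lie over $\Imm(\TT^2)$, so they restrict to equivalences over the union of components $\Diff(\TT^2)$.
For $v\neq0$, the restriction is $\Aff_v^\times$.
For $v=0$, it is $\TT^2\rtimes\w{\SL}_2(\ZZ)$, where $\w{\SL}_2(\ZZ)\subset\w G$ is the preimage of $\SL_2(\ZZ)$.
Proposition~\ref{braid} identifies this preimage with $\Braid$, over $\Phi$.
This proves~(2a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcg}]
Take $\pi_0$ in Theorem~\ref{A}(2a).
For $n>0$, the element $b\in\ZZ$ acts on $\TT\times\sC_n$ by $(p_1,p_2)\mapsto(p_1+bp_2,p_2)$, and so it acts trivially on the set of components.
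\end{proof}

\subsection{Comparison with the original statement}\label{sec.compare}

The following check of Warning~\ref{warn} uses none of the results above.
Let $n>0$, and consider the framing $\varphi(x,y)=\rho(ny)$ and the loop of translations $f_t(x,y)=(x,y+t)$, for $t\in\TT$.
Then
\[
f_t^\ast\varphi~=~\rho(nt)\,\varphi~.
\]
Evaluating at the origin gives $n$ times the generator of $\pi_1G$, so this loop of framings is not null-homotopic.
Hence the class of $(f_t)$ in $\pi_1\Diff(\TT^2)$ does not come from the homotopy fiber $\Diff^{\fr}(\TT^2,\varphi)$.
Under the identification of~\cite[Lemma~1.4.3(2)]{AFH}, every loop of translations would come from that homotopy fiber.

The error enters in~\cite[Observation~1.3.3]{AFH}, where translations are taken to act trivially on the model $\ZZ^2\times\GL_2(\RR)$ for $\Fr(\TT^2)$.
This omits the factor $\rho(v\cdot p)$ in~\eqref{action}.
That factor is $1$ when $v=0$, and it never changes a path-component, which is why the other parts of~\cite[Theorem~X]{AFH} hold as stated.

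\begin{remark}
For $v\neq0$, the homotopy exact sequence of the orbit map is
\[
0\longrightarrow\pi_1\Diff^{\fr}(\TT^2,\varphi)
\longrightarrow\ZZ^2
\xrightarrow{~v\cdot(-)~}\ZZ
\longrightarrow\pi_0\Diff^{\fr}(\TT^2,\varphi)
\longrightarrow\ZZ\longrightarrow0~.
\]
The homotopy groups of the answer stated in~\cite{AFH} are those obtained by replacing the map $v\cdot(-)$ with zero.
\end{remark}

\section{Symmetries of secondary Hochschild homology}\label{sec.HH}

\subsection{Proof of Corollary~\ref{B}}

This deduction is the one in~\cite{AFH}.
By Dunn's additivity theorem~\cite[Theorem~5.1.2.2]{HA}, 2-algebras in $\mathcal V$ are equivalent to algebras over the little 2-disks operad.
So a 2-algebra $R$ determines, naturally in $R$, a factorization homology functor $M\mapsto\int_MR$ from the $\infty$-category of framed 2-manifolds and framed embeddings to $\mathcal V$~\cite{AF}.
Give $\TT^2$ the constant framing $1$.
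Its automorphism group in this $\infty$-category is $\Diff^{\fr}(\TT^2,1)$.
By Theorem~\ref{A}(2a), the group $\TT^2\rtimes\Braid$ therefore acts on $\int_{\TT^2}R$.
Finally, there are natural equivalences
\[
\int_{\TT^2}R~\simeq~\int_{\TT}\int_{\TT\times\RR}R~\simeq~\HH\bigl(\HH(R)\bigr)~.
\]
The first is the pushforward formula~\cite[Proposition~3.23]{AF} for a projection $\TT^2\to\TT$.
The second uses twice that factorization homology over the circle is Hochschild homology~\cite[Theorem~3.19]{AF}.
\qed

\appendix

\section{A fact about the braid group}\label{app}

\subsection{The braid group inside $\w G$}

The following result is in~\cite[\S10]{Mil}.
We prove it here, since Theorem~\ref{A}(2a) depends on it.

\begin{prop}\label{braid}
The homomorphism $\Phi$ lifts to an isomorphism $\w\Phi\colon\Braid\to\w{\SL}_2(\ZZ)$, which carries $(\tau_1\tau_2)^6$ to $\w\rho(-1)$.
\end{prop}

\begin{proof}
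Put $\alpha=\tau_1\tau_2\tau_1$ and $\beta=\tau_1\tau_2$.
Then $\tau_1=\beta^{-1}\alpha$ and $\tau_2=\alpha^{-1}\beta^2$, and the presentation becomes
$\Braid=\langle\alpha,\beta\mid\alpha^2=\beta^3\rangle$.
We have
\[
\Phi(\alpha)=\mat{0}{1}{-1}{0}=\rho(-\tfrac14)~,
\qquad
\Phi(\beta)=\mat{0}{1}{-1}{1}=P\,\rho(-\tfrac16)\,P^{-1}~,
\qquad\text{where }P=\mat{2}{0}{1}{\sqrt3}\in G~.
\]
Choose a lift $\w P$ of $P$, and set
\[
\w\Phi(\alpha):=\w\rho(-\tfrac14)~,
\qquad
\w\Phi(\beta):=\w P\,\w\rho(-\tfrac16)\,\w P^{-1}~.
\]
The element $\w\rho(-\frac12)$ lies over the central element $-1$, so it is central in the connected group $\w G$.
Hence $\w\Phi(\alpha)^2=\w\rho(-\frac12)=\w\Phi(\beta)^3$, and $\w\Phi$ is a well-defined lift of $\Phi$.
It carries $(\tau_1\tau_2)^6=\alpha^4$ to $\w\rho(-1)$.

\emph{Surjectivity.}
By the Euclidean algorithm, the elementary matrices $\Phi(\tau_1)$ and $\Phi(\tau_2)$, together with $\Phi(\alpha^2)=-1$, generate $\SL_2(\ZZ)$.
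The element $\w\Phi(\alpha^4)$ generates the kernel of $\w{\SL}_2(\ZZ)\to\SL_2(\ZZ)$.

\emph{Injectivity.}
Up to powers of the central element $\alpha^2=\beta^3$, every braid is an alternating word in $\alpha$ and $\beta^{\pm1}$.
So every braid has the form $\alpha^i\mu\,\alpha^j$, where $i,j\in\ZZ$ and $\mu$ is a possibly empty product of copies of $\beta^{-1}\alpha$ and $\beta\alpha^{-1}$.
These two elements have images
\[
\Phi(\beta^{-1}\alpha)=\mat{1}{1}{0}{1}
\qquad\text{and}\qquad
\Phi(\beta\alpha^{-1})=\mat{1}{0}{1}{1}~.
\]
A nonempty product of these matrices has nonnegative entries whose sum is at least $3$, so it is not a power of $\rho(-\frac14)$.
Thus, if $\w\Phi(\alpha^i\mu\,\alpha^j)=1$, then $\mu$ is empty.
It follows that $\w\rho\bigl(-\frac{i+j}{4}\bigr)=1$, so $i+j=0$ and the braid is trivial.
\end{proof}

\begin{remark}
No other isomorphism lifts $\Phi$, so $\w\Phi$ is canonical and agrees with the one used in~\cite{AFH}.
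Indeed, any lift of $\Phi$ differs from $\w\Phi$ by a homomorphism to $\w\rho(\ZZ)$.
By the braid relation, this homomorphism takes the same value $\w\rho(k)$ on $\tau_1$ and $\tau_2$.
The lift then carries the generator $(\tau_1\tau_2)^6$ of the kernel of $\Phi$ to $\w\rho(12k-1)$, which generates $\w\rho(\ZZ)$ only if $k=0$.
\end{remark}

\begin{thebibliography}{GGT}

\bibitem[AN]{AN}
G.~Alessandrini and V.~Nesi,
\emph{Univalent $\sigma$-harmonic mappings},
Arch. Ration. Mech. Anal. \textbf{158} (2001), 155--171.

\bibitem[Al]{Al}
R.~C. Alperin,
\emph{$PSL_2(\mathbf Z)=\mathbf Z_2\ast\mathbf Z_3$},
Amer. Math. Monthly \textbf{100} (1993), 385--386.

\bibitem[AC]{AC}
B.~Andrews and A.~Carapetis,
\emph{A heat flow for diffeomorphisms of flat tori},
arXiv:1609.08317.

\bibitem[AF]{AF}
D.~Ayala and J.~Francis,
\emph{Factorization homology of topological manifolds},
J. Topol. \textbf{8} (2015), 1045--1084.

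\bibitem[AFH]{AFH}
D.~Ayala, J.~Francis and A.~Howard,
\emph{Natural symmetries of secondary Hochschild homology},
Algebr. Geom. Topol. \textbf{24} (2024), 1953--2010; arXiv:2111.08798.

\bibitem[EE]{EE}
C.~J. Earle and J.~Eells,
\emph{A fibre bundle description of Teichm\"uller theory},
J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem[FG]{FG}
M.~S. Floater and C.~Gotsman,
\emph{How to morph tilings injectively},
J. Comput. Appl. Math. \textbf{101} (1999), 117--129.

\bibitem[GGT]{GGT}
S.~J. Gortler, C.~Gotsman and D.~Thurston,
\emph{Discrete one-forms on meshes and applications to 3D mesh parameterization},
Comput. Aided Geom. Design \textbf{23} (2006), 83--112.

\bibitem[Gr]{Gr}
A.~Gramain,
\emph{Le type d'homotopie du groupe des diff\'eomorphismes d'une surface compacte},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 53--66.

\bibitem[Ha]{Ha}
A.~Hatcher,
\emph{A short exposition of the Madsen--Weiss theorem},
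arXiv:1103.5223.

\bibitem[JZ]{JZ}
J.~Jost and J.~Zhu,
\emph{A complete existence criterion for coupled Dirac-harmonic maps from tori to surfaces},
arXiv:2611.38279.

\bibitem[Ka]{Ka}
N.~Kawazumi,
\emph{The mapping class group orbits in the framings of compact surfaces},
arXiv:1703.02258.

\bibitem[LWZ]{LWZ}
Y.~Luo, T.~Wu and X.~Zhu,
\emph{The deformation spaces of geodesic triangulations of flat tori},
Algebr. Geom. Topol. \textbf{24} (2024), 3605--3620.

\bibitem[Lu]{HA}
J.~Lurie,
\emph{Higher algebra}, 2017.

\bibitem[Mi]{Mil}
J.~Milnor,
\emph{Introduction to algebraic $K$-theory},
Annals of Mathematics Studies 72, Princeton University Press, 1971.

\bibitem[Se]{Se}
P.~Seidel,
\emph{Graded Lagrangian submanifolds},
Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem[Ta]{Ta}
M.~E. Taylor,
\emph{Partial differential equations I: Basic theory},
2nd ed., Applied Mathematical Sciences 115, Springer, 2011.

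\end{thebibliography}

\end{document}
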